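# Synthetic flux without two-body heating of the condensate in a periodically driven optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a shaken optical lattice with free transverse motion, pairs of condensed atoms absorb driving quanta at a rate proportional to $(a_sN_0)^{7/5}$, where $a_s$ is the scattering length and $N_0$ the condensate number. This process was recently shown to vanish in a one-dimensional lattice driven by infinitely sharp force pulses. We determine all drives of a single tight-binding band for which it vanishes. In the triangular lattice, no shaking waveform, pulsed or smooth, removes it for a condensate that carries loop currents. If the tunneling amplitudes are modulated as well, smooth drives of finite force remove it exactly, for every staggered flux up to full frustration and at every frequency. The remaining collisions require a non-condensed atom, so the zero-temperature loss at weak interactions drops to order $a_s^{14/5}N_0^{9/5}$. When the scattered atoms leave the trap, the drive that creates the flux also cools the gas.

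***Introduction.—*** Periodic driving gives neutral atoms access to band structures that static optical lattices cannot provide [1]. A standard example is the shaken triangular lattice, in which a staggered magnetic flux produces a frustrated superfluid with circulating currents [2,3]. In such experiments the atoms move freely along at least one direction. A colliding pair can then convert any number of driving quanta into kinetic energy, so no choice of frequency avoids the resonance [4,5].

Reitter *et al.* [6] measured the resulting decay of a Bose-Einstein condensate (BEC) in a one-dimensional lattice. They explained it by two-body scattering at a rate $\propto(a_sN_0)^{7/5}$. They also found that the damage is smaller when the scattered atoms escape from the trap, an effect they named Floquet evaporative cooling. The scattering itself remains. Its Bose-stimulated form is a parametric instability [7,8].

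Additional driving tones can cancel interband transitions [9]. For the intraband process, the closest result to ours is that of Cruickshank *et al.* [10]. Building on Ref. [7], they showed that the instability of a one-dimensional lattice vanishes when the quasimomentum follows a square wave. With a truncated square wave they observed a suppression by at least a factor of eight. Their exact cancellation needs $\delta$-function forces, and a one-dimensional lattice encloses no flux.

In this work, we show that this strategy cannot be extended to a chiral condensate in the triangular lattice, and we construct smooth drives that succeed there. We then calculate the losses that survive, which lie beyond the quadratic Bogoliubov Hamiltonian. The work is analytical, and the derivations are given in the Supplemental Material.

***Model.—*** We consider bosons of mass $M$ in the lowest band of a Bravais lattice, with $D=1$ or $2$ free transverse directions. Modes are labeled by $Q=(\mathbf k,\mathbf p)$, with quasimomentum $\mathbf k$ and transverse energy $E_\perp=\hbar^2p^2/2M$. The Hamiltonian is

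$$
H(t)=\sum_Q[\varepsilon(\mathbf k,t)+E_\perp]\,a_Q^\dagger a_Q+\frac{g(t)}{2\mathcal V}{\sum}'a^\dagger_{Q_4}a^\dagger_{Q_3}a_{Q_2}a_{Q_1},
$$

$$
\varepsilon(\mathbf k,t)=-2\sum_jJ_j(t)\cos[\mathbf k\cdot\mathbf d_j+\theta_j(t)]. \tag{1}
$$

The prime denotes conservation of (quasi)momentum, and $\mathcal V$ is the number of sites times the transverse volume. The finitely many bond vectors $\mathbf d_j$ include one from each pair $\pm\mathbf d$. Shaking shifts the quasimomentum by $\mathbf q(t)$ and sets the phases $\theta_j=\mathbf q(t)\cdot\mathbf d_j$. The beam intensities set the amplitudes $J_j>0$ and, together with $a_s$, the on-site coupling $g>0$. All controls are bounded, piecewise continuous and of period $T=2\pi/\omega$. Jumps of $\theta_j$ describe $\delta$ pulses. Equation (1) includes the low-frequency model of Ref. [6] and the model of Ref. [10].

We write $f(t)=\sum_\nu f_\nu e^{-i\nu\omega t}$ and $\bar f=f_0$, and denote Brillouin-zone averages by $\langle\cdot\rangle_{\mathbf k}$. The single-particle Floquet band is exactly $\bar\varepsilon(\mathbf k)$. A condensate of density $n=N_0/\mathcal V$ occupies a global minimum of this band, which we move to $\mathbf k=0$ by adding a constant to $\mathbf q(t)$. With $J_je^{i\theta_j}=R_j+iI_j$, the dispersion splits as $\varepsilon(\mathbf k,t)-\varepsilon(0,t)=\varepsilon_++\varepsilon_-$, where

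$$
\varepsilon_+=2\sum_jR_j(t)(1-\cos\mathbf k\cdot\mathbf d_j),\qquad \varepsilon_-=2\sum_jI_j(t)\sin\mathbf k\cdot\mathbf d_j. \tag{2}
$$

The condensate current on bond $j$ is proportional to $I_j$.

***Dark drives.—*** Let $\Gamma$ be the golden-rule rate at which atoms leave the condensate through collisions of two condensed atoms. We call a drive *dark* if $\Gamma=0$. At any frequency and driving strength,

$$
\Gamma=0\quad\Longleftrightarrow\quad g\ \text{ and all }\ R_j=J_j\cos\theta_j\ \text{ are independent of time}. \tag{3}
$$

The condition is sufficient because the atoms are scattered to opposite momenta, so that $\varepsilon_-$ cancels from their total energy. This is the mechanism used in Ref. [10]. Necessity means that no interference between different modulations offers another way to reach $\Gamma=0$ (Sec. S.I).

The cancellation holds beyond perturbation theory. For a dark drive, the two-body problem of condensed atoms is static to all orders in $g$. The Bogoliubov Hamiltonian conserves every quasiparticle occupation for any value of $\mu=gn$. Condition (3) does not involve the density, so within the local-density approximation it holds throughout a trapped cloud.

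***Limits of shaking alone.—*** If only the lattice position is modulated, Eq. (3) restricts each $\theta_j$ to two values. In a one-dimensional lattice this leaves the square wave of Ref. [10] and its variants with other switching times.

A finite force therefore always causes losses, and we can determine how small they can be made. Take the geometry of Ref. [6], with lattice constant $a$ and peak force $K/a$, and fix $c=|J_{\rm eff}|/J\in(0,1)$. For $J\ll\hbar\omega\le K/4$, the lowest rate over all waveforms obeys

$$
\frac{(1-c)^{7/2}}{\pi}\,\frac{\hbar\omega}{K^3}\;\le\;\frac{\Gamma_{\min}}{N_0\Lambda J^2}\;\le\;48S_0^2\,\frac{\hbar\omega}{K^3}, \tag{4}
$$

where $\Lambda=g^2nM/2\hbar^3$ and $S_0=\sqrt{1-c^2}-c\arccos c$ (Sec. S.II A). The upper bound comes from pulses with a calibrated overshoot. A square wave with straight ramps gives $4S_0^2/K^2$ instead, which is larger by a factor of order $K/\hbar\omega$.

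In the triangular lattice the obstruction survives at infinite force. Here $\mathbf d_1+\mathbf d_2+\mathbf d_3=0$, and the staggered flux is $\Phi=\arg\prod_j(\bar R_j+i\bar I_j)$. We find (Sec. S.II B) that

$$
J_1,J_2,J_3\ \text{static and}\ \Gamma=0\quad\Longrightarrow\quad\bar I_1=\bar I_2=\bar I_3=0. \tag{5}
$$

Shaking alone thus cannot protect a condensate with loop currents, whatever the waveform or static anisotropy. This excludes every flux other than $0$ and $\pi$. It also excludes the fully frustrated isotropic band at $\Phi=\pi$.

***Dark drives with flux.—*** We now modulate the three tunneling amplitudes along with the lattice position:

$$
J_j(t)=\frac{R}{\cos\theta_j(t)},\qquad|\theta_j|<\frac\pi2. \tag{6}
$$

The complex tunneling elements become $R(1+i\tan\theta_j)$, so their real parts are constant. The instantaneous flux $\theta_1+\theta_2+\theta_3$ is zero, but the tangents need not sum to zero:

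$$
\sigma\equiv\tan\theta_1+\tan\theta_2+\tan\theta_3=\tan\theta_1\tan\theta_2\tan\theta_3 .
$$

Suppose that the three bonds follow the same waveform with delays of $T/3$. The Floquet band is then

$$
\bar\varepsilon(\mathbf k)=-2J_{\rm eff}\sum_j\cos\Big(\mathbf k\cdot\mathbf d_j+\frac\Phi3\Big),\qquad\tan\frac\Phi3=\frac{\bar\sigma}3,\qquad R=J_{\rm eff}\cos\frac\Phi3. \tag{7}
$$

This is the isotropic version of the band studied in Ref. [3].

It remains to keep $g$ constant, although changing the lattice depth changes the Wannier functions. One can compensate by modulating $a_s$, but in two dimensions there is another way. Through Eq. (6), $g$ is a function on the plane of $\mathbf q$. It decreases away from the origin, because stronger tunneling means wider Wannier functions, and we let $\mathbf q(t)$ follow a closed level curve $r(\psi)$:

$$
\theta_j=r(\psi)\cos\Big(\psi-\frac{2\pi j}3\Big),\qquad\dot\psi=\omega\,\frac{1-2b\cos3\psi+b^2}{1-b^2}. \tag{8}
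$$

The shape of the orbit keeps $g$ fixed. The parameter $b\in[0,1)$ makes the orbit linger where $\sigma$ is positive, and thereby sets the flux.

This gives our main result. *For every $J_{\rm eff}>0$, every $0\le\Phi\le\pi$ and every $\omega$, there is a smooth drive of the form (6) and (8) that produces the band (7), with the condensate at a global minimum, and is exactly dark.* Reversing all $\theta_j$ gives negative fluxes. The scattering length can stay fixed under the conditions on $g(J_1,J_2,J_3)$ stated in Sec. S.II C. If $a_s$ is modulated instead, those conditions are not needed.

Full frustration requires a peak tunneling above $3.5J_{\rm eff}$, compared with a static $J\approx2.5J_{\rm eff}$ for circular shaking. The Bogoliubov vacuum depends only on $R$ and $\mu$. Within Bogoliubov theory, increasing $b$ at any speed therefore takes the flux from $0$ to $\pi$ without creating quasiparticles. The ramp of Ref. [3], by contrast, passes through a nearly flat band.

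***Residual losses and cooling.—*** A dark drive still acts on pairs with nonzero total quasimomentum. We treat these collisions for $R_j>0$ in the regime of Floquet evaporation. There the trap depth is large compared with $J_j$, $\mu$ and the thermal energy, but small compared with $\hbar\omega$.

The leading process ejects one non-condensed and one condensed atom. The total atom number obeys (Sec. S.III)

$$
\dot N=-2\sum_{Q\ne0}\gamma_{\mathbf k}\langle a_Q^\dagger a_Q\rangle, \tag{9}
$$

$$
\gamma_{\mathbf k}=8\sum_{\nu\ge1}\lambda_\nu\Big[\sum_j|I_{j\nu}|^2(1-\cos\mathbf k\cdot\mathbf d_j)+\Big|\sum_jI_{j\nu}\sin\mathbf k\cdot\mathbf d_j\Big|^2\Big]. \tag{10}
$$

Here $\lambda_\nu=(2\pi/\hbar)g^2n\rho(\nu\hbar\omega)/(\nu\hbar\omega)^2$, and $\rho$ is the transverse density of states of a pair. The loss is now proportional to the number $N'$ of non-condensed atoms rather than to $N_0$.

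At zero temperature only the quantum depletion contributes. For $\mu\ll R_j$ the loss per atom is then proportional to $a_s^4n^2$ instead of $a_s^2n$. Integrating over a Thomas-Fermi profile, as in Ref. [6], gives

$$
-\dot N\propto a_s^{14/5}N_0^{9/5}\qquad\text{in place of}\qquad(a_sN_0)^{7/5}. \tag{11}
$$

To indicate the size of the gain, we compare two realizations of the fully frustrated band at equal $J_{\rm eff}$, $g$ and $\omega$. One is circular shaking, and the other is the stepwise limit $b\to1$ of our drive. If the non-condensed atoms fill the zone evenly, the dark drive loses atoms at about $9N'/N_0$ times the circular rate. A non-condensed fraction of one percent thus gives an order of magnitude, whereas a strongly depleted gas gains nothing.

The selectivity also changes the effect of evaporation on the temperature. The drive acts on the quasiparticle occupations $n_Q$ as

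$$
\dot n_Q=-\gamma_{\mathbf k}(n_Q-v_Q^2), \tag{12}
$$

where $v_Q^2$ is the quantum depletion of the mode. We assume, as in Ref. [6], that ordinary collisions keep the gas thermal. The temperature then relaxes to a unique stable value, which tends to zero with $\mu$. A partially condensed gas above that temperature is cooled, at the cost of one condensed atom per non-condensed atom removed.

This is a collisional analogue of dark-state cooling [11]. The limit set by $v_Q^2$ is familiar from the theory of momentum-independent losses [12]. The effect could be tested in the geometry of Ref. [6], using Eq. (6) with a sinusoidal $\theta(t)$ and a compensating modulation of $a_s$.

***Conclusion and Outlook.—*** We have characterized the single-band drives under which two condensed atoms cannot absorb energy. In the triangular lattice, shaking alone cannot meet this condition for a chiral condensate. Smooth modulation of both position and depth meets it for any staggered flux. The $(a_sN_0)^{7/5}$ loss channel is then absent, and Floquet evaporation acts selectively on the non-condensed atoms.

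The exact statements concern model (1). Interband transitions must still be avoided by keeping the relevant harmonics below the band gap. Longer-range tunneling and calibration errors restore a two-body rate that is quadratic in the violation of Eq. (3). Equations (9)–(12) are leading-order results for a weakly depleted gas. If the scattered atoms stay trapped, they add to $N'$ and the gain is only temporary. Extending the construction to Chern bands, which need several sites per unit cell, remains open.

---

# Supplemental Material

## S.I. Scattering of two condensed atoms

### A. The rate

In the interaction picture with respect to the kinetic energy, the matrix element for transferring two condensed atoms to $\pm Q$ is

$$
n\,g(t)\,e^{2i\chi(\mathbf k,t)}\,e^{2i(\bar\varepsilon_++E_\perp)t/\hbar},\qquad\hbar\dot\chi=\varepsilon_+-\bar\varepsilon_+,\qquad\bar\chi=0 .
$$

The phase $\chi$ is real and periodic. Each unordered pair is counted once and removes two atoms. The Floquet golden rule [5,6] gives

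$$
\frac{\Gamma}{N_0}=\frac{2\pi n}{\hbar}\sum_{\nu\ge1}\Big\langle\big|(ge^{2i\chi})_\nu\big|^2\,\rho(\nu\hbar\omega-2\bar\varepsilon_+)\Big\rangle_{\mathbf k}, \tag{S.1}
$$

where

$$
\rho(E)=\int\frac{d^Dp}{(2\pi)^D}\,\delta(E-2E_\perp).
$$

For $E>0$, this equals $M/4\pi\hbar^2$ if $D=2$ and $\sqrt{M/E}/2\pi\hbar$ if $D=1$. Channels with $\nu\le0$ are closed, because the condensate sits at a global minimum:

$$
2\bar\varepsilon_+(\mathbf k)=\bar\varepsilon(\mathbf k)+\bar\varepsilon(-\mathbf k)-2\bar\varepsilon(0)\ge0. \tag{S.2}
$$

Equation (S.1) contains no expansion in $J_j/\hbar\omega$ or in the driving strength. For small $\chi$ and small $g-\bar g$, the amplitude becomes $g_\nu-2\bar g\,\varepsilon_{+,\nu}/\nu\hbar\omega$. Violations of Eq. (3) therefore enter the rate quadratically. For constant $g$ and $\hbar\omega\gg J_j$, the zone average gives

$$
\frac\Gamma{N_0}=8\sum_{\nu\ge1}\lambda_\nu\Big[\sum_j|R_{j\nu}|^2+2\Big|\sum_jR_{j\nu}\Big|^2\Big]. \tag{S.3}
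$$

For a sinusoidally shaken one-dimensional lattice this has the form found in Ref. [6], with a prefactor twice the one given there. All our comparisons use Eq. (S.3).

### B. Necessity of condition (3)

Suppose that $\Gamma=0$. Let $\mathcal U$ be a neighborhood of $\mathbf k=0$ in which $2\bar\varepsilon_+<\hbar\omega$. In $\mathcal U$, every density of states in Eq. (S.1) is positive and every amplitude is continuous in $\mathbf k$. Hence $(ge^{2i\chi})_\nu=0$ for all $\nu\ge1$ and all $\mathbf k\in\mathcal U$.

At $\mathbf k=0$ we have $\chi=0$, so $g_\nu=0$ for $\nu\ge1$. Since $g$ is real, it is constant.

For every $\mathbf k\in\mathcal U$, the function $f=e^{2i\chi}$ then has no components with $\nu\ge1$. Its derivative is bounded, and Parseval's identity gives

$$
\omega\sum_\nu\nu|f_\nu|^2=\overline{if^*\dot f}=-2\,\overline{\dot\chi}=0 .
$$

All remaining terms on the left are non-positive, so $f_\nu=0$ also for $\nu<0$. Thus $\chi$ is constant, and $\varepsilon_+(\mathbf k,t)=\bar\varepsilon_+(\mathbf k)$ in $\mathcal U$. The functions $1-\cos\mathbf k\cdot\mathbf d_j$ are linearly independent on any open set, so every $R_j$ is constant.

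### C. Sufficiency

Let $g$ and all $R_j$ be constant. Then $\chi=0$ and Eq. (S.1) vanishes.

Two atoms that start in the condensate remain in the sector of zero total (quasi)momentum. There the kinetic energy is $2\varepsilon(0,t)+2\varepsilon_+(\mathbf k)+2E_\perp$, and its time-dependent term contributes only a global phase. The two-body problem is therefore static for any time-independent regularization of the contact interaction.

With $\xi_Q=\varepsilon_++E_\perp\ge0$, the Bogoliubov Hamiltonian reads

$$
H_B=\sum_{Q\ne0}\Big\{[\xi_Q+\mu+\varepsilon_-(\mathbf k,t)]\,a_Q^\dagger a_Q+\frac\mu2(a_Qa_{-Q}+\text{h.c.})\Big\}.
$$

We apply the time-independent transformation $a_Q=u_Q\beta_Q-v_Q\beta^\dagger_{-Q}$, where

$$
E_Q=\sqrt{\xi_Q(\xi_Q+2\mu)},\qquad v_Q^2=u_Q^2-1=\frac{\mu^2}{2E_Q(\xi_Q+\mu+E_Q)}. \tag{S.4}
$$

Because $\varepsilon_-$ is odd, it couples only to $a_Q^\dagger a_Q-a_{-Q}^\dagger a_{-Q}$, which equals $\beta_Q^\dagger\beta_Q-\beta_{-Q}^\dagger\beta_{-Q}$. Up to a constant,

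$$
H_B=\sum_{Q\neq0}[E_Q+\varepsilon_-(\mathbf k,t)]\,\beta_Q^\dagger\beta_Q. \tag{S.5}
$$

Every occupation $n_Q=\langle\beta_Q^\dagger\beta_Q\rangle$ is conserved. This remains true if the $I_j(t)$ are not periodic.

## S.II. Driving protocols

### A. Shaking a one-dimensional lattice with finite force

Here $J$ is constant, $\overline{e^{i\theta}}=c$, and $|\dot\theta|\le\Omega\equiv K/\hbar$. Define the periodic function $X$ by $\dot X=\cos\theta-c$ and $\bar X=0$. For $D=2$ we have $\lambda_\nu=\Lambda/(\nu\hbar\omega)^2$, and Eq. (S.3) becomes

$$
\Gamma/N_0=12\Lambda(J/\hbar)^2\,\overline{X^2}. \tag{S.6}
$$

*Lower bound.* The function $\sin\theta$ is continuous and has zero mean, so $\cos\theta(t_0)=\pm1$ at some time $t_0$. Set $m=(1-c)/2$ and $\delta=\sqrt{1-c}/\Omega$. For $|t-t_0|\le\delta$, the cosine differs from its value at $t_0$ by at most $\Omega^2\delta^2/2=m$. On this interval $\dot X$ has a fixed sign and $|\dot X|\ge m$. The interval is shorter than $T$, since $\dot X$ has zero mean.

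For $0\le\tau\le\delta$ we thus have $|X(t_0+\tau)-X(t_0-\tau)|\ge2m\tau$, which implies $X(t_0+\tau)^2+X(t_0-\tau)^2\ge2m^2\tau^2$. Integration yields

$$
\overline{X^2}\ge\frac{2m^2\delta^3}{3T}=\frac{(1-c)^{7/2}\,\omega}{12\pi\Omega^3}.
$$

*Upper bound.* Let $\vartheta_0=\arccos c$ and $S(\theta)=\sin\theta-c\theta$, so that $S(\vartheta_0)=S_0>0$. On $[\vartheta_0,\pi]$ the function $S$ decreases to $-c\pi$. There is therefore a $\vartheta_1$ in this interval with $S(\vartheta_1)=S_0/2$.

A pulse moves the phase at speed $\Omega$ along $-\vartheta_0\to-\vartheta_1\to\vartheta_1\to\vartheta_0$. It lasts less than $4\pi/\Omega$, which is at most $T/2$. The phase then rests at $\vartheta_0$ until the half period ends, and we set $\theta(t+T/2)=-\theta(t)$.

Across a pulse, $X$ changes by $[4S(\vartheta_1)-2S_0]/\Omega=0$. Hence $\overline{e^{i\theta}}=c$, and $X$ vanishes between pulses. Within a pulse, $X$ is odd about the center and $|X|\le S_0/\Omega$. This gives $\overline{X^2}\le4S_0^2\omega/\Omega^3$. Inserting both bounds in Eq. (S.6) proves Eq. (4).

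*Straight ramps.* For $\omega/\Omega\to0$ the plateau values tend to $\pm\vartheta_0$, and each ramp raises $X$ by $2S_0/\Omega$. The function $X$ falls linearly by the same amount on the following plateau. This sawtooth has $\overline{X^2}=S_0^2/3\Omega^2$, which gives the value quoted after Eq. (4).

### B. Shaking a triangular lattice

Stationarity of $\bar\varepsilon$ at $\mathbf k=0$ requires $\sum_j\bar I_j\mathbf d_j=0$, and hence $\bar I_1=\bar I_2=\bar I_3$. Suppose that this common value is nonzero, that the $J_j$ are static, and that $\Gamma=0$.

By Eq. (3), $\theta_j(t)=s_j(t)\phi_j$ modulo $2\pi$, with signs $s_j=\pm1$ and constants $\phi_j$. Since $\bar I_j\neq0$, we have $\sin\phi_j\ne0$. Every sign pattern that occurs satisfies $\sum_js_j\phi_j=0$ modulo $2\pi$.

If two patterns differed in exactly one place, subtracting their constraints would give $2\phi_j=0$ modulo $2\pi$ for that index. If they differed in exactly two places, adding the constraints would give the same for the third index. Both contradict $\sin\phi_j\neq0$. After absorbing signs into the $\phi_j$, we therefore have $\theta_j(t)=s(t)\phi_j$ with one common sign $s(t)$.

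Now $\bar I_j=\bar sJ_j\sin\phi_j$, so the three sines have equal signs and we may take $\phi_j\in(0,\pi)$. Their sum must then be $2\pi$, and at least two of them exceed $\pi/2$. Say that $R_1,R_2<0$. For $\mathbf k\cdot\mathbf d_3=0$ and $\mathbf k\cdot\mathbf d_1=\pi$ we obtain $\bar\varepsilon_+=4(R_1+R_2)<0$. This contradicts Eq. (S.2) and proves Eq. (5).

### C. Construction of the dark drive

Generating flux by modulating tunneling amplitudes together with potentials goes back to Ref. [13]. Here we use this freedom to impose Eq. (3).

Fix $0\le\Phi\le\pi$ and $R=J_{\rm eff}\cos(\Phi/3)$. Choose $r_0\in(0,\pi/2)$ such that

$$
\sigma_0\equiv\tan r_0\,\tan^2(r_0/2)>3\tan(\Phi/3). \tag{S.7}
$$

This is possible because $\sigma_0$ diverges as $r_0\to\pi/2$. For $\Phi=\pi$, the condition is $\cos r_0<1/7$, so that $R/\cos r_0>3.5J_{\rm eff}$.

*The orbit.* If $g$ is held constant by modulating $a_s$, we take $r(\psi)=r_0$.

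At fixed $a_s$, write $g=G(J_1,J_2,J_3)$ on an accessible range $R\le J_j\le J_{\max}$, with $J_{\max}>R/\cos r_0$. We assume that $G$ is smooth and symmetric in its arguments, and that

$$
\frac{\partial G}{\partial J_j}<0,\qquad G(J_{\max},R,R)<g_0\equiv G\Big(\frac R{\cos r_0},\frac R{\cos(r_0/2)},\frac R{\cos(r_0/2)}\Big). \tag{S.8}
$$

The first condition says that lowering a barrier widens the Wannier function. The second says that the tuning range is large enough. For example, if $G$ depends only on $J_1J_2J_3$, the second condition is $J_{\max}>R/[\cos r_0\cos^2(r_0/2)]$. The orbit is then the curve $\cos\theta_1\cos\theta_2\cos\theta_3=\cos r_0\cos^2(r_0/2)$.

Along a ray $\theta_j=r\cos(\psi-2\pi j/3)$ with $r>0$, Eq. (6) gives

$$
r\,\partial_rG=\sum_j\frac{\partial G}{\partial J_j}\,\frac{R\,\theta_j\sin\theta_j}{\cos^2\theta_j}<0 .
$$

At the origin $G>g_0$. Where the largest $J_j$ reaches $J_{\max}$, we have $G\le G(J_{\max},R,R)<g_0$. Each ray therefore meets the level $g_0$ exactly once, at a point with all $|\theta_j|<\pi/2$. By the implicit function theorem, the solution $r(\psi)$ is smooth, and $r(0)=r_0$.

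The shift $\psi\to\psi+2\pi/3$ permutes the $\theta_j$, and $\psi\to\psi+\pi$ reverses their signs. Neither changes $G$. Thus $r(\psi)$ has period $\pi/3$, and $\sigma(\psi+\pi/3)=-\sigma(\psi)$. At $\psi=0$ the phases are $(-r_0/2,-r_0/2,r_0)$, so $\sigma(0)=\sigma_0$.

*The flux.* In Eq. (8), $\omega/\dot\psi$ is the Poisson kernel in the angle $3\psi$, which has unit mean. Hence $\psi(t+T/3)=\psi(t)+2\pi/3$ and $\theta_j(t+T/3)=\theta_{j-1}(t)$. Each $\tan\theta_j$ then has the mean $\bar\sigma/3$, with

$$
\bar\sigma(b)=\int_0^{2\pi}\frac{d\psi}{2\pi}\,\frac{(1-b^2)\,\sigma(\psi)}{1-2b\cos3\psi+b^2}. \tag{S.9}
$$

This function is continuous and vanishes at $b=0$. As $b\to1$, the kernel concentrates at multiples of $2\pi/3$, and $\bar\sigma\to\sigma_0$. By Eq. (S.7), some $b<1$ gives $\bar\sigma=3\tan(\Phi/3)$. The averaged tunneling elements are then $R[1+i\tan(\Phi/3)]=J_{\rm eff}e^{i\Phi/3}$, which is Eq. (7). All controls are smooth and periodic, so the force is finite.

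*The band minimum.* We maximize $\sum_j\cos x_j$ subject to $\sum_jx_j=\Phi$ modulo $2\pi$. At a critical point the three $\sin x_j$ are equal. If two angles differ, their cosines cancel and the sum is at most $1$. Otherwise the sum is $3\cos[(\Phi+2\pi l)/3]$ with integer $l$. For $|\Phi|\le\pi$ the largest of these values is $3\cos(\Phi/3)\ge3/2$. Thus $\mathbf k=0$ is a global minimum of the band (7). Since $g$ and the $R_j$ are constant, the drive is dark.

At $\Phi=\pi$ the band has a second minimum of opposite chirality. The drive protects the condensate at $\mathbf k=0$, and the sign-reversed drive protects the other chirality.

## S.III. Residual losses

### A. Collisions involving one non-condensed atom

We work to leading order in $J_j/\hbar\omega$, $\mu/\hbar\omega$ and $N'/N_0$. For a dark drive, the substitution $a_Q\to e^{-i\eta(\mathbf k,t)}a_Q$ with $\hbar\dot\eta=\varepsilon_--\bar\varepsilon_-$ makes the kinetic energy static, up to a global phase. The interaction vertex acquires the factor $e^{i(\eta_3+\eta_4-\eta_1-\eta_2)}$.

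Its $\nu$-photon component converts two trapped atoms into two fast atoms with $E_\perp\simeq\nu\hbar\omega/2$, which escape. If both incoming atoms are condensed, the phase vanishes identically because $\eta$ is odd in $\mathbf k$. Collisions of two non-condensed atoms are of higher order in $N'/N_0$.

The remaining term removes one condensed atom and one atom from mode $Q$. It creates a pair with quasimomenta $\mathbf k'$ and $\mathbf k-\mathbf k'$. The coefficient of $a_Q$ is

$$
-\frac{2g\sqrt{N_0}}{\mathcal V}\,\frac{\varepsilon_{-,\nu}(\mathbf k')+\varepsilon_{-,\nu}(\mathbf k-\mathbf k')-\varepsilon_{-,\nu}(\mathbf k)}{\nu\hbar\omega}.
$$

Different $Q$ couple to orthogonal, empty pair states. Their density of states is constant on the scale of the trapped energies. In the Born-Markov approximation, each mode is therefore damped by a jump operator $\sqrt{\gamma_{\mathbf k}}\,a_Q$. Counting each final pair once gives

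$$
\gamma_{\mathbf k}=2\sum_{\nu\ge1}\lambda_\nu\Big\langle\big|\varepsilon_{-,\nu}(\mathbf k')+\varepsilon_{-,\nu}(\mathbf k-\mathbf k')-\varepsilon_{-,\nu}(\mathbf k)\big|^2\Big\rangle_{\mathbf k'}.
$$

For each bond, the $\mathbf k'$ dependence is contained in

$$
\sin\mathbf k'\cdot\mathbf d_j+\sin(\mathbf k-\mathbf k')\cdot\mathbf d_j=2\sin\frac{\mathbf k\cdot\mathbf d_j}2\,\cos\Big(\mathbf k'\cdot\mathbf d_j-\frac{\mathbf k\cdot\mathbf d_j}2\Big).
$$

These functions of $\mathbf k'$ have zero mean and mean square $1-\cos\mathbf k\cdot\mathbf d_j$, and they are orthogonal for different $j$. This yields Eq. (10). Each jump removes two atoms, which yields Eq. (9).

### B. Zero temperature

In the Bogoliubov vacuum, $\langle a_Q^\dagger a_Q\rangle=v_Q^2$. Equation (S.4) gives $v_Q^2\le\mu^2/4\xi_Q^2$, with asymptotic equality for $\mu\to0$. Therefore

$$
-\frac{\dot N}{N_0}\le\frac{g\mu}{2}\Big\langle\gamma_{\mathbf k}\int\frac{d^Dp}{(2\pi)^D}\,\frac1{\xi_Q^2}\Big\rangle_{\mathbf k}. \tag{S.10}
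$$

The transverse integral is proportional to $\varepsilon_+^{D/2-2}$. For $R_j>0$, Eq. (10) shows that $\gamma_{\mathbf k}/\varepsilon_+$ is bounded. The zone average is thus finite for both the one-dimensional lattice ($D=2$) and the triangular lattice ($D=1$). By dominated convergence, Eq. (S.10) becomes an equality to leading order in $\mu/R_j$.

Since $\gamma_{\mathbf k}\propto g^2n$, the loss per atom scales as $g^4n^2$. A Thomas-Fermi cloud has $n\propto N_0^{2/5}a_s^{-3/5}$, and the local-density approximation gives Eq. (11).

For $D=2$, the transverse integral can be done at any $\mu$ by using $2v_Q^2=dE_Q/d\xi_Q-1$:

$$
-\frac{\dot N}{N_0}=\frac{Mg}{2\pi\hbar^2}\Big\langle\frac{\mu\,\gamma_{\mathbf k}}{\varepsilon_++\mu+\sqrt{\varepsilon_+(\varepsilon_++2\mu)}}\Big\rangle_{\mathbf k}. \tag{S.11}
$$

In this frequency regime, Eq. (S.11) also gives the loss that remains under the ideal pulsed drive of Ref. [10].

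### C. Temperature

The jump operator $a_Q$ removes a quasiparticle from mode $Q$ at the rate $\gamma_{\mathbf k}u_Q^2n_Q$. The operator $a_{-Q}$ creates one at the rate $\gamma_{-\mathbf k}v_Q^2(n_Q+1)$. Since $\gamma_{\mathbf k}$ is even and $u_Q^2-v_Q^2=1$, Eq. (12) follows.

By Eq. (S.5), the effective quasiparticle energy is $\tilde E_Q=E_Q+\bar\varepsilon_-$. The band minimum implies $|\bar\varepsilon_-|\le\varepsilon_+$, so $0\le\tilde E_Q\le2E_Q$. Ordinary collisions conserve $\mathcal E=\sum_Q\tilde E_Qn_Q$. If they maintain a temperature $\Theta$, then

$$
\dot{\mathcal E}=-\sum_Q\frac{\gamma_{\mathbf k}\tilde E_Q}{e^{\tilde E_Q/k_B\Theta}-1}+\sum_Q\gamma_{\mathbf k}\tilde E_Qv_Q^2. \tag{S.12}
$$

The sums run over trapped modes. The drift of $\mu$ contributes only at higher order in $N'/N_0$.

The first sum increases strictly and without bound from zero as $\Theta$ grows, while the second does not depend on $\Theta$. There is thus a unique stationary temperature, and it is stable. The overall scale of $\gamma_{\mathbf k}$ cancels from its value. With that scale divided out, the second sum is $O(\mu^2)$, because $\tilde E_Qv_Q^2\le\mu^2/2\xi_Q$ and $\gamma_{\mathbf k}/\xi_Q$ is bounded. At any fixed $\Theta>0$, the first sum has a positive limit as $\mu\to0$. The stationary temperature therefore tends to zero with $\mu$.

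### D. Comparison at full frustration

For $D=1$ we have $\lambda_\nu=\lambda_1\nu^{-5/2}$. Circular shaking corresponds to $\theta_j=\alpha\sin(\omega t-2\pi j/3)-2\pi/3$ modulo $2\pi$. We take $\alpha\approx3.83$, where the Bessel function $\mathcal J_0\approx-0.403$ is most negative. There $\mathcal J_1=0$, and $\mathcal J_{2,3,4,5}\approx0.403,\,0.420,\,0.256,\,0.113$.

The harmonics are $|R_{j\nu}|^2=J^2\mathcal J_\nu^2/4$ for even $\nu$ and $3J^2\mathcal J_\nu^2/4$ for odd $\nu$. The three bonds add in phase when $\nu$ is a multiple of three, and cancel otherwise. Equation (S.3) gives

$$
\Gamma\approx(1.06+8.81+0.08+0.03)\,\lambda_1J_{\rm eff}^2N_0\approx10\,\lambda_1J_{\rm eff}^2N_0 .
$$

For the dark drive we take the limit $b\to1$, $\cos r_0\to1/7$. Then $\tan\theta_j$ equals $4\sqrt3$ for one third of the period and $-\sqrt3/2$ for the rest. With $R=J_{\rm eff}/2$, we obtain $|I_{j\nu}|=27J_{\rm eff}/(8\pi\nu)$ if $\nu$ is not a multiple of three, and zero otherwise. Equation (10) gives

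$$
\langle\gamma_{\mathbf k}\rangle_{\mathbf k}=36\sum_{\nu\ge1}\lambda_\nu|I_{1\nu}|^2\approx43.5\,\lambda_1J_{\rm eff}^2 .
$$

For non-condensed atoms spread evenly over the zone, the ratio of the two loss rates is $2\langle\gamma_{\mathbf k}\rangle_{\mathbf k}N'/\Gamma\approx9N'/N_0$. Smooth members of the family have the same dependence on $N'/N_0$, with a prefactor given by Eq. (10).
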